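\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title[The exact range of bilinear restriction in $\R^3$]{The exact range of bilinear restriction for the paraboloid in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all exponents for which the bilinear restriction estimate for the paraboloid in $\R^3$ holds. With the recent linear restriction theorem as an input, we prove the estimate on the critical line $5/q+1/p=2$ for $3<q<10/3$. We also show that it fails at $q=3$.
\end{abstract}
\maketitle

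\section{Introduction}

The extension operator of the paraboloid in $\R^3$ is
\[
Ef(x,t):=\int_{\R^2}f(\xi)\,e\big(x\cdot\xi-\tfrac12t|\xi|^2\big)\,d\xi,\qquad (x,t)\in\R^2\times\R,
\]
where $e(s)=e^{2\pi is}$. Call $f$ and $g$ \emph{separated} if they are supported in $[-1,1]^2$ and their supports are at distance $\gtrsim1$. The bilinear restriction problem asks for the exponents $1\le p,q\le\infty$ such that
\begin{equation}\label{bil}
\big\||Ef\,Eg|^{1/2}\big\|_{L^q(\R^3)}\le C_{p,q}\big(\|f\|_p\|g\|_p\big)^{1/2}
\end{equation}
for all separated $f,g$. Tao, Vargas and Vega \cite{TVV} showed that
\begin{equation}\label{conj}
q\ge3,\qquad \frac5q+\frac3p\le3,\qquad \frac5q+\frac1p\le2
\end{equation}
are necessary, and conjectured that they are sufficient. The conjecture turns out to be false on the edge $q=3$ and true everywhere else.

\begin{thm}\label{main}
The estimate \eqref{bil} holds for all separated $f$ and $g$ if and only if
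\[
q>3,\qquad \frac5q+\frac3p\le3,\qquad \frac5q+\frac1p\le2 .
\]
\end{thm}

The proof of sufficiency uses the following two results.

\begin{thmA}[OpenAI {\cite[Theorem 1.1]{OAI}}]
If $3<q<\infty$ and $f$ is supported in a fixed ball, then $\|Ef\|_{L^q(\R^3)}\lesssim_q\|f\|_q$.
\end{thmA}

\begin{thmB}[J.~Lee \cite{Lee}, Yang {\cite[Theorem 1.1]{Yang}}]
The estimate \eqref{bil} holds for $(p,q)=(2,10/3)$.
\end{thmB}

We recall what was known. Tao \cite{T03}, building on Wolff's work on the cone \cite{Wo}, proved \eqref{bil} for $p=2$ and $q>10/3$. Theorem B gives all of \eqref{conj} for $q\ge10/3$. Oh \cite{Oh} proved \eqref{bil} in the interior of \eqref{conj} for $q>13/4$; see \cite{Jin} for a hyperbolic analogue. For the linear problem, the exponent was lowered to $13/4$ by Guth \cite{G16}, to $3+3/13$ by Wang \cite{Wa}, and to $22/7$ by Wang and Wu \cite{WW}, before Theorem A appeared. Interpolating Theorem A with Tao's estimate gives the whole interior of \eqref{conj}. This leaves the edge $q=3$ and the segment
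\begin{equation}\label{seg}
\frac5q+\frac1p=2,\qquad 3<q<\frac{10}3 .
\end{equation}
These two cases are our contribution. On the first, it was remarked in \cite{TVV} that Besicovitch sets did not appear to impose further conditions; we show that they do. The segment cannot be reached by interpolating between its ends, since the estimate at $(3,3)$ is false, and the usual $\epsilon$-removal lemmas move the exponents off it.

Theorem A is a recent preprint, and we use it as a black box. Such an input is unavoidable, because Theorem \ref{main} implies Theorem A by \cite{TVV}. Without it our arguments still give the failure at $q=3$, and \eqref{bil} on the part $q>10/3-c$ of \eqref{seg} for some $c>0$. We do not treat higher dimensions or other surfaces.

\medskip
Let us describe the proof. We estimate a level set of $Ef\,Eg$ in terms of a scale $\delta$, which is determined by the level, and a number $K$, which measures the distance from the extremal level. Theorem A gives the right bound with a loss $\delta^{-\epsilon}$. The task is to replace this loss by $K^\epsilon$, however small $\delta$ is. The difficulty is that waves can concentrate on any doubly ruled surface, and these surfaces range continuously from planes to fully curved quadrics.

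First we localize the level set with losses that are powers of $K$ only. This rests on a $TT^*$ estimate, which replaces the two-ends argument of \cite{Wo,T03} and the wave tables of \cite{T01} by one $L^2$ bound for a Fourier integral operator. Guth's polynomial partitioning, which is also the tool of \cite{Oh}, then places the level set near $K^{O(1)}$ pieces of surface. The wave packets tangent to a piece are organized into planks, and we show that the planks are almost orthogonal. Finally, the product of two waves on planks is controlled by their averages along the surface. We realize such an average as a Hilbert-space valued wave with only $K^{O(1)}$ directions, and Theorem A applied to that wave loses only $K^\epsilon$.

\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $\langle y\rangle=1+|y|$. The letters $C$ and $c$ denote large and small positive constants, and $n$ is an exponent that may be taken arbitrarily large. Points of $\R^3$ are $z=(x_1,x_2,t)$, and $\pi z=(x_1,t)$. We fix absolute constants $0<c_0\ll c_1\ll1$ and put $e_1=(1,0)$ and $U_\pm=B(\pm e_1,2c_0)$. The zero set of a polynomial $P$ is $Z(P)$. We call $P$ non-singular if $\nabla P\ne0$ on $Z(P)$.

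\section{Preliminaries}

Given $\delta>0$, the \emph{wave} of $f$ is
\[
u_f(x,t):=\delta^{-2}Ef(\delta^{-2}x,\delta^{-2}t),\qquad\text{so that }\ \|u_f(\cdot,t)\|_2=\|f\|_2 .
\]
Translating a wave multiplies $f$ by a unimodular function, so we may move the origin freely.

We use the continuous wave packet decomposition. Identify $\ell=(a,\xi)\in\R^4$ with the line $x=a+t\xi$, and let $d\ell=\delta^{-4}da\,d\xi$. Fix $\varphi_0\ge0$ in $C_c^\infty(-\frac1{10},\frac1{10})$ with $\|\varphi_0\|_2=1$, and let $\varphi=\varphi_0\otimes\varphi_0$. For bounded $b$ put
\begin{gather*}
\varphi_\ell(\eta)=\delta^{-1}\varphi\Big(\frac{\eta-\xi}\delta\Big)e(-\delta^{-2}a\cdot\eta),\qquad d\mu_f=|\langle f,\varphi_\ell\rangle|^2d\ell,\\
f[b]=\int b(\ell)\langle f,\varphi_\ell\rangle\varphi_\ell\,d\ell .
\end{gather*}

\begin{lem}[Wave packets]\label{wp}\leavevmode
\begin{enumerate}
\item $f[1]=f$, $\mu_f(\R^4)=\|f\|_2^2$, $\langle f[b],f\rangle=\int b\,d\mu_f$ and $\|f[b]\|_2^2\le\int|b|^2d\mu_f$.
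\item The $\xi$-marginal of $\mu_f$ has density at most $\|f\|_\infty^2$, and is supported within $\delta$ of the support of $f$.
\item If $b=\psi(a)\chi(\xi)$ with $|\chi|\le1$, then $\|f[b]\|_\infty\le\|\widehat\psi\|_1\|f\|_\infty$.
\item If $M\ge1$, $|t|\le M$ and $W\subset\R^2$, then
\[
\int_W|u_{f[b]}(x,t)|^2dx\lesssim_n\int|b|^2\Big\langle\frac{\dist(a+t\xi,W)}{M\delta}\Big\rangle^{-n}d\mu_f .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from Plancherel's theorem in $a$. In (3) the operator has a kernel bounded by $\delta^{-4}|\widehat\psi(\delta^{-2}(\eta-\eta'))|$. For (4), the wave of $\varphi_\ell$ is
\[
e\big(\delta^{-2}((x-a)\cdot\xi-\tfrac12t|\xi|^2)\big)\,\delta^{-1}\Phi\Big(\frac{x-a-t\xi}\delta\Big),\qquad\Phi=E\varphi(\cdot,t).
\]
For any function $\Phi$, this kernel maps $L^2(d\ell)$ to $L^2(dx)$ with norm $\|\Phi\|_2$, again by Plancherel. For the lines with $\dist(a+t\xi,W)\sim2^kM\delta$ we may restrict $\Phi$ to $|y|\gtrsim2^kM$, where its norm is $O(2^{-kn})$. Now sum in $k\ge0$.
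\end{proof}

The same statements hold in one dimension, with $\varphi_0$ and the corresponding normalizations. A \emph{grid cube} is a cube from a fixed tiling of $\R^3$ by $\delta$-cubes.

\begin{lem}\label{count}
Let $\|f\|_2\le1$, let $M\ge2$, and suppose that $\mu_f$ lives on $|\xi|\le2$. Consider grid cubes $Q$ in $\{|t|\le M\}$, each listed $O(1)$ times, and functions $|b_Q|\le1$. Suppose that $\mu_f$-almost every line $\ell$ passes within $M^2\delta$ of at most $\kappa/\delta$ cubes with $b_Q(\ell)\ne0$. Then
\[
\sum_Q\int_Q|u_{f[b_Q]}|^2\lesssim_n\kappa+M^{-n}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{wp}(4) to each $Q$ and sum. A line passes within $2^kM\delta$ of $O(4^kM^3/\delta)$ cubes, so the terms with $2^k\ge M$ contribute $O(M^{-n})$.
\end{proof}

From the polynomial method we need two results of Guth.

\begin{lem}[{\cite[Corollary 1.7]{G16}, \cite[Lemma 5.7]{G18}}]\label{guth}\leavevmode
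\begin{enumerate}
\item Let $Y\subset\R^3$ have finite measure and let $D\ge1$. There is a nonzero product $P$ of non-singular polynomials, with $\deg P\le D$, such that $\R^3\setminus Z(P)$ is a disjoint union of $O(D^3)$ open sets $O$ with $|Y\cap O|\le CD^{-3}|Y|$.
\item Let $P$ be non-singular of degree at most $D$, and let $\ell$ be a line. The points of $Z(P)$ within $\rho$ of $\ell$ at which the tangent plane makes an angle greater than $\alpha$ with $\ell$ are covered by $O(D^3)$ balls of radius $O(\rho/\alpha)$.
\end{enumerate}
\end{lem}

Remez inequalities for algebraic functions are well known; see \cite{RY}. We include a proof of the version we use.

\begin{lem}\label{remez}
Let $\phi$ be holomorphic in $|\zeta|<2$, and suppose that $\sum_{j\le d}b_j\phi^j=0$ for polynomials $b_j$ of degree at most $d$, not all zero. For $I\subset[-1,1]$ of positive measure,
\[
\sup_{|\zeta|\le1}|\phi|\lesssim_d|I|^{-C_d}\sup_I|\phi| .
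\]
If $\phi$ has no zeros, then $\sup_{|\zeta|\le1}|\phi|\lesssim_d|\phi(0)|$.
\end{lem}

\begin{proof}
Assume $\phi\not\equiv0$, and let $\eta$ be small. Enclose the $\eta$-neighborhoods of the zeros of the nonzero $b_j$ in disjoint closed discs of total radius $O(\eta)$. The rest $\Omega$ of the disc $|\zeta|<2$ is connected, and on it $\eta^d\|b_j\|\lesssim|b_j|\le\|b_j\|$, where $\|b_j\|=\sup_{|\zeta|\le2}|b_j|$. At a point of $\Omega$ where $\phi\ne0$, the two largest terms of the equation are comparable. So $\log|\phi|$ is within $O(\log\frac1\eta)$ of one of the $O(1)$ numbers $(k-j)^{-1}\log(\|b_j\|/\|b_k\|)$. By connectedness, $\log|\phi|$ oscillates by $O(\log\frac1\eta)$ on $\Omega$. The set $\Omega$ contains a circle $|\zeta|=\varrho>1$, and it meets $I$ if $\eta=c|I|$. The maximum principle gives the first claim. For the second, take $\eta=c$ and apply it to $\phi$ and $1/\phi$.
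\end{proof}

The last lemma is a variant of Tao's decomposition into sparse families \cite{T99}.

\begin{lem}\label{sparse}
Let $B,J\ge1$ be integers and let $\Delta>0$. Any $N$ points of a pseudometric space can be divided into at most $JN^{1/J}$ families with the following property. For some $\Delta'\in[\Delta,(10B)^J\Delta]$, depending on the family, the family splits into clusters of diameter at most $\Delta'$ whose mutual distances are at least $B\Delta'$.
\end{lem}

\begin{proof}
Let $\Delta_j=(10B)^j\Delta$. For a point $x$, let $j(x)$ be the least $j\ge0$ such that at most $N^{(j+1)/J}$ points lie within $\Delta_{j+1}$ of $x$. Then $j(x)<J$, and at least $N^{j(x)/J}$ points lie within $\Delta_{j(x)}$ of $x$. Among the points with $j(x)=j$ choose a maximal set of centers with mutual distances greater than $2\Delta_j$, and attach each of these points to a center within $2\Delta_j$. The $\Delta_j$-balls about the centers are disjoint, so at most $N^{1/J}$ centers lie within $\Delta_{j+1}-\Delta_j$ of a given one. Color the centers greedily with at most $N^{1/J}$ colors so that such neighbors have different colors. Each color gives a family, with $\Delta'=4\Delta_j$.
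\end{proof}

\section{Proof of Theorem \ref{main}: reduction to level sets}

The estimate on \eqref{seg} is a consequence of the following proposition.

\begin{prop}\label{level}
Let $0<A_1,A_2\le1$ and $A=(A_1A_2)^{1/2}$. Let $f$ and $g$ be supported in $B(e_1,c_0)$ and $B(-e_1,c_0)$, with
\[
\|f\|_2,\|g\|_2\le1,\qquad\|f\|_\infty\le A_1^{-1/2},\qquad\|g\|_\infty\le A_2^{-1/2}.
\]
For $\delta>0$ let $u=u_f$, $v=u_g$ and $X=\{|uv|>\delta^{-1}\}$. Then
\begin{enumerate}
\item[(a)] $|X|\lesssim\delta$;
\item[(b)] $|X|\lesssim\delta\,(\delta/\max A_i)^c$ for some absolute $c>0$;
\item[(c)] $|X|\lesssim_\epsilon\delta\,(\delta/A)^{1/2-\epsilon}$ for $0<\epsilon<1/2$.
\end{enumerate}
\end{prop}

We deduce the sufficiency in Theorem \ref{main}. By H\"older's inequality it is enough to treat the least admissible $p$ for each $q$. For $q\ge10/3$, interpolate Theorem B with the trivial case $(p,q)=(1,\infty)$. So let $(p,q)$ satisfy \eqref{seg}. After cutting the supports into small pieces and applying Galilean transformations, rotations and parabolic dilations, we may assume that the functions are supported in $B(\pm e_1,c_0)$.

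First let $|F|,|G|\le1$ be supported on sets of measure at most $A_1$ and $A_2$. Apply the proposition to $A_1^{-1/2}F$ and $A_2^{-1/2}G$. Then $\{|EF\,EG|>A\delta^3\}=\delta^{-2}X$. Summing over dyadic $\delta$, we find for $3/2<s<5/3$ that
\[
\|EF\,EG\|_s^s\lesssim A^{4s-5}\sum_\delta\Big(\frac A\delta\Big)^{5-3s}\frac{|X|}\delta .
\]
Here $0<5-3s<1/2$. By (a) and (c), the terms decay geometrically on both sides of $\delta=A$. This remains so if we take a geometric mean with (b), giving (b) a small weight. Hence
\begin{equation}\label{restr}
\|EF\,EG\|_s\lesssim_sA^{4-5/s}\Big(\frac{\min A_i}{\max A_i}\Big)^{c_s},\qquad c_s>0 .
\end{equation}
If $5-3s$ is less than the constant $c$ in (b), then (a) and (b) alone give \eqref{restr}. Their proofs do not use Theorem A, which justifies the claim made in the introduction.

Now decompose general $f,g\in L^p$ according to their decreasing rearrangements:
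\[
f=\sum_{j\ge0}\alpha_j2^{j/p}F_j,\qquad g=\sum_{j\ge0}\beta_j2^{j/p}G_j .
\]
Here $|F_j|,|G_j|\le1$ are supported on sets of measure at most $2^{-j}$, and $\|\alpha\|_{\ell^p}\lesssim\|f\|_p$, $\|\beta\|_{\ell^p}\lesssim\|g\|_p$. Let $s=q/2$, so that $2/p=4-5/s$. Choose $s_+\ne s_-$ in $(3/2,5/3)$ with $1/s_++1/s_-=2/s$. Fix an integer $m$ and put $H_j=2^{(2j+m)/p}EF_j\,EG_{j+m}$. By \eqref{restr},
\[
\|H_j\|_{s_\pm}\lesssim2^{-c|m|}\,2^{5(j+m/2)(1/s_\pm-1/s)} .
\]
So $\lambda\mapsto\sum_j\lambda_jH_j$ maps two weighted $\ell^1$ spaces, with reciprocal geometric weights, to $L^{s_+}$ and $L^{s_-}$. By real interpolation \cite[Theorem 5.6.1]{BL}, it maps $\ell^s$ to $L^s$ with norm $O(2^{-c|m|})$. Take $\lambda_j=\alpha_j\beta_{j+m}$ and sum in $m$. This gives $\|Ef\,Eg\|_s\lesssim\|\alpha\|_{\ell^q}\|\beta\|_{\ell^q}$, which implies \eqref{bil} because $p<q$.

The next three sections prove Proposition \ref{level}.

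\section{Proof of Theorem \ref{main}: localization in time}

Part (a) of Proposition \ref{level} is contained in Theorem B. We need a refinement of it, so we give an independent proof. Fix $\chi_\pm\in C_c^\infty(B(\pm e_1,4c_0))$ with $0\le\chi_\pm\le1$ and $\chi_\pm=1$ on $B(\pm e_1,3c_0)$. For $f\in L^2(\R^2)$ put $E_\pm f=E(\chi_\pm f)$.

We use the $L^2$ theorem of Asada and Fujiwara \cite{AF} in its local form. Let $\Phi(y',y,\theta)$ be smooth and real, with $y',y\in\R^k$ and $\theta\in\R^m$, and let $\alpha$ be smooth with compact support. Suppose that the differential of $(y,\theta)\mapsto(\nabla_{y'}\Phi,\nabla_\theta\Phi)$ is invertible on the support of $\alpha$. Then for $d\ge1$ the kernel $\int e(d\Phi)\alpha\,d\theta$ defines an operator of norm $O(d^{-(k+m)/2})$ on $L^2(\R^k)$.

\begin{lem}\label{TT}
Let $d\ge1$, and let $F,G\in L^2(\R^3)$ have compact supports in $\{t\ge d\}$ and $\{t\le-d\}$ respectively. Then
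\[
\big|\big\langle E_+^*(F\,\overline{E_-g}),\,E_+^*(G\,\overline{E_-g'})\big\rangle\big|\lesssim d^{-1/2}\|F\|_2\|G\|_2\|g\|_2\|g'\|_2 .
\]
The same holds with the signs $\pm$ exchanged.
\end{lem}

\begin{proof}
Divide $[d,\infty)\times(-\infty,-d]$ into products of intervals of length at most $c2^kd$ at distance $\sim2^kd$, with $O(1)$ products for each $k\ge0$. The bound is summable in $k$. So we may assume that $F$ and $G$ live on time intervals of length $cd$ at distance $\sim d$, where $c$ is a small constant.

Let $K_\pm=E(\chi_\pm^2)$ and $\Xi(\xi)=(\xi,-|\xi|^2/2)$. The inner product equals
\[
\iint(F\,\overline{E_-g})(z)\,(\overline G\,E_-g')(z')\,K_+(z'-z)\,dz\,dz' .
\]
The kernel $K_+$ decays rapidly on $|x|\ge10|t|$. Cutting into cubes of side $d$ and using Schur's test, we may therefore assume that $F$ and $G$ are supported in one ball of radius $O(d)$, centered at the origin.

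Write the inner product as $\iint\overline{g(\eta)}g'(\eta')\mathsf k(\eta,\eta')\,d\eta\,d\eta'$. It suffices to show that $\|\mathsf k\|_2^2\lesssim d^{-1}\|F\|_2^2\|G\|_2^2$. Expanding the square gives
\[
\|\mathsf k\|_2^2=\int\mathcal K\,F(z_1)G(z_3)\,\overline{F(z_2)G(z_4)}\,dz_1\cdots dz_4,
\]
where $\mathcal K=K_+(z_4-z_1)K_+(z_2-z_3)K_-(z_2-z_1)K_-(z_4-z_3)$. We regard $\mathcal K$, with smooth cutoffs in the $z_j$, as the kernel of an operator from the variables $(z_1,z_3)$ to the variables $(z_2,z_4)$. It is an oscillatory integral in $\theta=(\xi,\xi',\eta,\eta')\in\R^8$ with phase
\[
\Phi=(z_4-z_1)\cdot\Xi(\xi)+(z_2-z_3)\cdot\Xi(\xi')+(z_2-z_1)\cdot\Xi(\eta)+(z_4-z_3)\cdot\Xi(\eta').
\]
After rescaling each $z_j$ by $d$, the theorem above bounds its norm by $d^6\cdot d^{-(6+8)/2}=d^{-1}$, as required.

It remains to check invertibility. In the rescaled variables, $|t_2-t_1|$ and $|t_4-t_3|$ are $O(c)$, while $|t_4-t_1|\sim|t_2-t_3|\sim1$. Let $(\dot z_1,\dot z_3,\dot\theta)$ be a null vector of the differential. The components $\nabla_{z_4}\Phi$ and $\nabla_{z_2}\Phi$ give
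\[
\dot\eta'=-\dot\xi,\qquad\dot\xi\perp\xi-\eta',\qquad\dot\eta=-\dot\xi',\qquad\dot\xi'\perp\xi'-\eta .
\]
The components $\nabla_\xi\Phi-\nabla_\eta\Phi$ and $\nabla_{\xi'}\Phi-\nabla_{\eta'}\Phi$ then give
\begin{align*}
\dot t_1(\xi-\eta)&=(t_4-t_1)\dot\xi+(t_2-t_1)\dot\xi',\\
\dot t_3(\xi'-\eta')&=(t_2-t_3)\dot\xi'+(t_4-t_3)\dot\xi .
\end{align*}
The vectors $\xi-\eta$ and $\xi'-\eta'$ are close to $2e_1$, whereas $\dot\xi$ and $\dot\xi'$ are almost perpendicular to $e_1$. Hence $|\dot t_1|+|\dot\xi|\lesssim c|\dot\xi'|$ and $|\dot t_3|+|\dot\xi'|\lesssim c|\dot\xi|$, so all of these vanish. The components $\nabla_\xi\Phi$ and $\nabla_{\xi'}\Phi$ now give $\dot z_1=\dot z_3=0$.
\end{proof}

\begin{lem}\label{split}
Let $d\ge1$, and let $Y_1\subset\{t\ge d\}$ and $Y_2\subset\{t\le-d\}$ be bounded. Any $f,g\in L^2$ have orthogonal decompositions $f=f_1+f_2$ and $g=g_1+g_2$ such that
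\[
\|E_+f\,E_-g-E_+f_j\,E_-g_j\|_{L^2(Y_j)}\lesssim d^{-1/4}\|f\|_2\|g\|_2,\qquad j=1,2 .
\]
\end{lem}

\begin{proof}
Let $S_jf=\one_{Y_j}E_+f\,E_-g$. By Lemma \ref{TT}, $\|S_2S_1^*\|\le\eta^2$ with $\eta=Cd^{-1/4}\|g\|_2$. Let $f_1$ be the spectral projection of $f$ onto the part $(\eta^2,\infty)$ of the spectrum of $S_1^*S_1$, and let $f_2=f-f_1$. Then $\|S_1f_2\|\le\eta\|f\|_2$. Also $f_1=S_1^*H$ with $H=S_1(S_1^*S_1)^{-1}f_1$ and $\|H\|\le\eta^{-1}\|f\|_2$, so $\|S_2f_1\|\le\eta\|f\|_2$. Now decompose $g$ in the same way, using the operators $g\mapsto\one_{Y_j}E_+f_j\,E_-g$.
\end{proof}

\begin{prop}\label{weak}
Let $\|f\|_2,\|g\|_2\le1$ and $|Y|\le m$. Then $\int_Y|E_+f\,E_-g|\lesssim m^{2/5}$. If moreover $d\ge1$, and every slab $|t-t_0|\le d$ meets $Y$ in measure at most $m'\le m$, then
\[
\int_Y|E_+f\,E_-g|\lesssim(m')^{2/5}\log\frac{2m}{m'}+m^{1/2}d^{-1/4}.
\]
\end{prop}

\begin{proof}
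We may assume that $Y$ is bounded. Let $\mathcal A(m)$ be the best constant in the first estimate; trivially $\mathcal A(m)\lesssim m$. Translate so that half of $Y$ lies in $t>0$, and apply Lemma \ref{split} to the parts of $Y$ in $t\ge d$ and $t\le-d$. The slab $|t|\le d$ contributes at most $2d$. Since $\sum_j\|f_j\|_2\|g_j\|_2\le1$, we obtain
\[
\mathcal A(m)\le\mathcal A(m/2)+2d+Cm^{1/2}d^{-1/4}.
\]
For $m\ge1$ take $d=m^{2/5}$ and iterate. This proves the first estimate. For the second, use the same recursion with $d$ fixed, over the sets that satisfy the hypothesis. By the first estimate the slab now contributes $O((m')^{2/5})$, and we stop when $m\le m'$.
\end{proof}

After rescaling, the first estimate reads
\begin{equation}\label{w1}
\int_Y|u_{f'}u_{g'}|\lesssim(|Y|/\delta)^{2/5}\|f'\|_2\|g'\|_2
\end{equation}
for all $f',g'$ supported in $B(\pm e_1,3c_0)$. Since $|Y|/\delta\le\int_Y|uv|$ for $Y\subset X$, this proves Proposition \ref{level}(a). The second estimate gives the following. Let $\delta,\kappa\le1/2$ and $T\ge1$. If $Y\subset X$ meets every slab $|t-t_0|\le T$ in measure at most $\kappa\delta$, then
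\begin{equation}\label{w2}
|Y|/\delta\lesssim\kappa^{2/5}\log(1/\kappa)+T^{-1/4}.
\end{equation}

\section{Proof of Theorem \ref{main}: polynomial partitioning}

In this section and the next, $p$ denotes a point of the $(x_1,t)$-plane, and $D$ is an absolute constant to be chosen below.

\begin{defi}
A \emph{patch} of size $r\le1$ consists of a square $S$ of side $r$ with center $p_0=(s_0,t_0)$, and a function $h$ that is holomorphic on the complex ball $B(p_0,100r)$ and real at real points. We require that $P=0$ and $\partial_{x_2}P\ne0$ on the graph $x_2=h(p)$, for some polynomial $P$ of degree at most $D$. With $\sigma=|\nabla^2h(p_0)|$, we also require that on this ball
\[
|\nabla h|\le\tfrac1{100},\qquad r\sigma\le c_0,\qquad r|\nabla^3h|\le c_0\sigma .
\]
We write $N(\rho)=\{z:\pi z\in S,\ |x_2-h(\pi z)|\le\rho\}$.
\end{defi}

\begin{prop}\label{patches}
There is an absolute $C$ with the following property. If $2\le K\le\delta^{-1/C}$, then $X$ is covered, up to a set of measure $O(\delta/K)$, by the sets $N(K^C\delta)$ of at most $K^C$ patches of a common size $r\ge K^{-C}$.
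\end{prop}

\begin{proof}
Let $M=K^4$. The slabs and boxes below are rounded to unions of grid cubes.

\emph{Step 1: slabs.} Divide time into intervals of length $M$. Only $O(K^3)$ of the resulting slabs meet $X$ in measure at least $K^{-3}\delta$. By \eqref{w2}, the others together contain $O(\delta/K)$ of $X$. We work in one of the remaining slabs, translated into $\{|t|\le M\}$.

\emph{Step 2: cells.} Let $\mathcal O$ be a family of disjoint unions of grid cubes in the slab. Suppose that each line with $|\xi|\le2$ passes within $M^2\delta$ of at most $m$ of them. We claim that
\begin{equation}\label{cells}
\delta^{-1}\Big|X\cap\bigcup\mathcal O\Big|\lesssim m\sup_{O\in\mathcal O}\big(|X\cap O|/\delta\big)^{2/5}+K^{-100}.
\end{equation}
Indeed, let $b_O$ be the indicator of the lines that pass within $M^2\delta$ of $O$. Let $u_O$ and $v_O$ be the waves of $f[b_O]$ and $g[b_O]$. By Lemma \ref{count}, $\sum_O\int_O|u-u_O|^2\lesssim M^{-n}$, and similarly for $v$. Hence $\sum_O\int_O|uv-u_Ov_O|\lesssim K^{-100}$. Also $\sum_O\|f[b_O]\|_2\|g[b_O]\|_2\le m$. So \eqref{cells} follows from \eqref{w1}.

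Divide the slab into boxes of side $M$. By \eqref{cells} with $m=O(1)$, the boxes that meet $X$ in measure less than $K^{-10}\delta$ together contain $O(K^{-4}\delta)$ of $X$, and we discard them. Over all slabs, $O(K^{10})$ boxes remain.

Fix $D$ so large that $(D+1)(CD^{-3})^{2/5}\le1/2$, where $C$ is the constant of Lemma \ref{guth}(1). Apply that lemma to the part of $X$ in one remaining box, then to its part in each cell, and so on for $k$ generations, where $2^k\sim K^{11}$. This uses $K^{O(1)}$ polynomials. A line enters at most $(D+1)^k$ final cells, and each of these contains $O((CD^{-3})^k\delta)$ of the set. In each final cell, keep the grid cubes of the box at distance more than $2M^2\delta$ from all the zero sets. By \eqref{cells}, these cubes contain $O(K^{-11}\delta)$ of $X$, and we discard them too.

Let $\rho=3M^2\delta$. What is left lies in $K^{O(1)}$ sets, each the intersection of a unit cube with the $\rho$-neighborhood of some $Z=Z(P)$, where $P$ is irreducible, non-singular and of degree at most $D$. It suffices to cover the part of $X$ in one such set, up to measure $O(\kappa\delta)$, for a prescribed $\kappa=K^{-O(1)}$.

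\emph{Step 3: transverse points.} Let $W_\pm$ be the union of the grid cubes in the slab that lie within $10\rho$ of a point where the tangent plane of $Z$ makes an angle greater than $c_1$ with $(\pm e_1,1)$. By Lemma \ref{guth}(2), a line with $\xi\in U_+$ passes within $M^2\delta$ of only $K^{O(1)}$ cubes of $W_+$. So $\int_{W_+}|u|^2\lesssim K^{O(1)}\delta+M^{-n}$ by Lemma \ref{count}, and
\[
|X\cap W_+|\le\delta\int_{W_+}|uv|\lesssim\kappa\delta .
\]
The same holds for $W_-$.

If $z$ is any other point of our set, then the normal of $Z$ is within $O(c_1)$ of the $x_2$-axis throughout $B(z,10\rho)$. Continuing $Z$ as a graph from its nearest point, we find $z'\in Z$ with $\pi z'=\pi z$ and $|z-z'|\le2\rho$, at which the slope is $O(c_1)$. In particular $P$ depends on $x_2$.

\emph{Step 4: graphs.} Along a branch $x_2=h(p)$ of $Z$ we have $\partial^\alpha h=P_\alpha/(\partial_{x_2}P)^3$ for $|\alpha|=1,2$, where the $P_\alpha$ are polynomials of bounded degree. Let $\Delta(p)$ be the product of the resultants in $x_2$ of $P$ with $\partial_{x_2}P$ and with those $P_\alpha$ that $P$ does not divide. This is a nonzero polynomial of bounded degree. On a complex ball where $\Delta\ne0$ the branches are holomorphic, and each $\partial^\alpha h$ either vanishes identically or has no zero.

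If $p=\pi z$ is within $r_1$ of a complex zero of $\Delta$, then $|\Delta(p)|\lesssim r_1\|\Delta\|$, where $\|\Delta\|$ is the supremum on the projection of our unit cube. By the sublevel set estimate for polynomials, such $p$ form a set of area $O(r_1^c)$. The points $z$ above them have measure $O(\rho r_1^c)$, which is $O(\kappa\delta)$ for a suitable $r_1=K^{-O(1)}$.

For the other points $z$, let $h$ be the branch through $z'$. On each complex line through $\pi z$, the functions $\partial^\alpha h$ are algebraic of bounded degree. So Lemma \ref{remez} gives $|\partial^\alpha h|\lesssim|\partial^\alpha h(\pi z)|$ on the complex ball $B(\pi z,r_1/2)$, for $|\alpha|=1,2$. Tile the plane by squares of side $r=cr_1$. By Cauchy's estimates, the square containing $\pi z$ and the branch $h$ form a patch, and $z\in N(2\rho)$. Each square carries at most $D$ branches.
\end{proof}

\section{Proof of Theorem \ref{main}: the wall case}

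Take the patches of Proposition \ref{patches}, with $K$ large. Put $M_0=K^C$, with $C$ as there, and $N=N(M_0\delta)$. Let $M\ge M_0$ be a further parameter, and assume that $\delta$ is less than a large negative power of $M$. In this section $a\lessapprox b$ means $a\le M^Cb$ with $C$ \emph{absolute}. We will fix absolute constants $C_1,C_2,C_3,B$ in this order. The exponent in $\lessapprox$ may depend on those of $C_1,C_2,C_3$ already fixed, but never on $B$.

\subsection{Tangent lines}
Consider a patch with $|t_0|\le M/2$, and let
\[
N^+=\{z:\pi z\in2S,\ |x_2-h(\pi z)|\le2M\delta\}.
\]
For a line $\ell$ put $p(t)=(a_1+t\xi_1,t)$ and $\psi(t)=a_2+t\xi_2-h(p(t))$. A line with $\xi\in U_\pm$ is \emph{tangent}, of sign $\pm$, if $|p(t_0)-p_0|\le5r$ and
\[
|\psi|+|\psi'|+|\psi''|\le\tau:=M^{C_1}\delta\qquad\text{for }|t-t_0|\le2r .
\]

\begin{lem}\label{trans}
If $C_1$ is large, then a line with $\xi\in U_\pm$ that is not tangent passes within $M^2\delta$ of at most $M^{-4}/\delta$ grid cubes that meet $N^+$.
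\end{lem}

\begin{proof}
Each layer of the grid contains $O(M^4)$ cubes near the line. So if the conclusion fails, then $|p(t_0)-p_0|\le5r$, and $|\psi|\lesssim M^2\delta$ on a subset of $|t-t_0|\le2r$ of measure $\gtrsim M^{-8}$. The function $\psi$ is holomorphic in $|t-t_0|<20r$ and algebraic of degree at most $D$. Lemma \ref{remez} and Cauchy's estimates show that the line is tangent.
\end{proof}

If a patch has no tangent line of one of the two signs, then $|X\cap N|\lesssim M^{-2}\delta$ by Lemmas \ref{trans} and \ref{count}. Such patches contribute $O(\delta/K)$ in total, and we discard them. To each patch we attach the parameters
\[
(\beta,\gamma)=\nabla h(p_0),\qquad\nu=\delta+r\sigma,\qquad w=\delta/\nu\in[\delta,1].
\]
Note that $|\nabla h-(\beta,\gamma)|\lesssim\nu$. We also attach the norm
\begin{equation}\label{norm}
\|(a,\xi)\|=\max\Big(\frac{|a_1|}w,\frac{|\xi_1|}w,\frac{|a_2-\beta a_1|}\delta,\frac{|\xi_2-\beta\xi_1|}\delta\Big).
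\end{equation}

\begin{lem}\label{geom}
Let $\ell$ and $\ell'$ be tangent lines of the same sign. Let $|t-t_0|\le2r$ and $d=|p(t)-p'(t)|$.
\begin{enumerate}
\item We have $\|\ell-\ell'\|\lessapprox1+d/w$ and $|\xi_2-\beta\xi_1-\gamma|\lessapprox\nu$.
\item Let $\Lambda\ge1$, and let $k$ be an affine function of $p$. If $|x_2-k(p)|\le\Lambda\delta$ along both lines for $|t-t_0|\le1$, then $d\lessapprox\Lambda w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf e=(\xi_1,1)$ and $\mathbf e'=(\xi_1',1)$. Then $\psi'=\xi_2-\nabla h(p)\cdot\mathbf e$ and $\psi''=-\nabla^2h(p)(\mathbf e,\mathbf e)$. We first prove (2) and
\begin{equation}\label{angle}
|\xi_1-\xi_1'|\lessapprox w+d .
\end{equation}
If $\sigma\le\tau/c_0$, then $1\lessapprox w$ and both are trivial. Assume $\sigma>\tau/c_0$. The Hessian varies by $O(c_0\sigma)$, and there are tangent lines of both signs. So the quadratic form $\nabla^2h(p_0)$ is $O(c_0\sigma)$ at both $(1,1)$ and $(-1,1)$, and its mixed value on this pair has size $\sim\sigma$. It follows that, for $\theta$ within $O(c_0)$ of $\xi_1$ and for all real $p$ in the ball,
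\begin{equation}\label{twist}
\nabla^2h(p)\big((1,0),(\theta,1)\big)\ \text{ has constant sign and size }\sim\sigma .
\end{equation}
Now \eqref{angle} follows from \eqref{twist} and
\[
(\xi_1-\xi_1')\,\nabla^2h(p)\big((1,0),\mathbf e+\mathbf e'\big)=\nabla^2h(p)(\mathbf e,\mathbf e)-\nabla^2h(p)(\mathbf e',\mathbf e')=O(\tau+\sigma d/r).
\]

For (2) we may assume $d\ge w$. Let $\tilde h=h-k$, and write
\[
\tilde h(p'(t))-\tilde h(p(t))=y(t)m(t),
\]
where $y$ is the first coordinate of $p'-p$ and $m$ is the average of $\partial_{x_1}\tilde h$ on the segment $[p,p']$. The left side and its derivative are $\lessapprox\Lambda\delta$ in size. So $|m|\lessapprox\Lambda\delta/d$, and then $|\dot ym|\lessapprox\Lambda\delta$ by \eqref{angle}. Hence $d|\dot m|\lessapprox\Lambda\delta$. But $|\dot m|\sim\sigma$ by \eqref{twist}, so $d\lessapprox\Lambda\delta/\sigma\lessapprox\Lambda w$.

Finally, the bounds on $\psi$ and $\psi'$ give $\xi_2-\beta\xi_1-\gamma=O(\tau+\nu)$ and
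\begin{align*}
x_2(t)-x_2'(t)-\beta(x_1(t)-x_1'(t))&=O(\tau+\nu d),\\
\xi_2-\xi_2'-\beta(\xi_1-\xi_1')&=O(\tau+\sigma d+\nu|\xi_1-\xi_1'|).
\end{align*}
Together with \eqref{angle} and $|t|\le M$, this proves (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}(b)]
Take $M=M_0$, and center time at each patch in turn. By Lemma \ref{geom}(1), the tangent lines are covered by $\lessapprox1/w$ unit balls of the norm \eqref{norm}. The $\xi$-projection of such a ball has area $O(w\delta)$. So the tangent lines have $\mu_f$-measure $\lessapprox\delta/A_1$. By Lemmas \ref{trans} and \ref{count},
\[
\int_N|u|^2\lesssim M^C\delta/A_1+M^{-4}.
\]
Since $|X\cap N|\le\delta\|u\|_{L^2(N)}$, summing over the patches gives
\[
|X|\lesssim\delta/K+K^C\delta\,(\delta/A_1)^{1/2}.
\]
Take $K=(A_1/\delta)^c$ with $c$ small; if this is bounded, use (a) instead. The same argument applies to $A_2$.
\end{proof}

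\subsection{Groups and planks}
We turn to (c). From now on $K=A/\delta$, which we may assume to be large. By (b) we may assume that $\max A_i\le K^{O(1)}\delta$, and hence that $\min A_i\ge K^{-O(1)}\delta$. Thus the $\xi$-marginals of $\mu_f$ and $\mu_g$ have density $\lessapprox1/\delta$. For $q>3$, Theorem A gives
\[
|X|\le\delta^{q/2}\int|uv|^{q/2}\lesssim_q\delta\,K^{1-q/2}\,\delta^{6-2q}.
\]
If $\delta\ge K^{-C_\epsilon}$, this proves (c) when $q$ is close enough to $3$. So we may assume that $\delta\le K^{-C_\epsilon}$, with $C_\epsilon$ as large as we wish.

Index the patches by $i$, and let $t_i$ be the central time of the $i$th patch. We call $(\beta_i,\gamma_i,\nu_i)$ its \emph{shape}, and regard it as a point of hyperbolic upper half-space. Recall that the distance $\mathsf d$ there satisfies
\begin{equation}\label{hyp}
2\cosh\mathsf d=\frac{|(\beta,\gamma)-(\beta',\gamma')|^2+\nu^2+\nu'^2}{\nu\nu'} .
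\end{equation}
Choose $J=J(\epsilon)$ so that $M_0^{2/J}\le K^{\epsilon/2}$. Apply Lemma \ref{sparse} for the distance $\log(1+|t_i-t_k|)$, with $\Delta=\log M_0$ and with $2B(10B)^J$ in place of $B$. To each resulting family apply the lemma again, for the distance between shapes, with $B$ and with the scale $\Delta'$ just obtained in place of $\Delta$. We get $O_\epsilon(K^{\epsilon/2})$ families. Each has a scale $M\in[M_0,K^{O_\epsilon(1)}]$, and is divided into \emph{windows}, which are divided into \emph{groups}, as follows.
\begin{itemize}
\item The times $t_i$ differ by at most $M$ within a window, and by at least $M^B$ between different windows.
\item The shapes are at distance at most $\log M$ within a group, and at least $B\log M$ between different groups of the same window.
\end{itemize}
It suffices to show, for one family and every $\epsilon'>0$, that
\begin{equation}\label{goal}
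\Big|X\cap\bigcup_iN_i\Big|\lesssim_{\epsilon'}\delta/K+M^{\epsilon'}\delta K^{-1/2}.
\end{equation}
We fix a family and its scale $M$, and discard the patches that lack tangent lines of one sign. When we work in a window, we put the time origin at its midpoint; lines and the measures $\mu_f,\mu_g$ refer to this origin.

For each group $\mathcal G$, let $\beta,\gamma,\nu,w$ and $\|\cdot\|$ be the data of one of its patches. By \eqref{hyp}, every patch of $\mathcal G$ has $|(\beta_i,\gamma_i)-(\beta,\gamma)|\lessapprox\nu$, and its $\nu_i$, $w_i$ and norm agree with those of $\mathcal G$ up to factors $M^C$. Let $\lambda=M^{C_2}$, and use the coordinates
\[
\lambda^{-1}\Big(\frac{a_1}w,\frac{\xi_1}w,\frac{a_2-\beta a_1}\delta,\frac{\xi_2-\beta\xi_1}\delta\Big)
\]
on the space of lines. A \emph{plank} of $\mathcal G$ is a cube $\Pi=m+[-3,3]^4$ in these coordinates, with $m\in\mathbb Z^4$. The planks of $\mathcal G$ have bounded overlap. Let $b_\Pi$ be the corresponding translate of a fixed smooth product cutoff, with $0\le b_\Pi\le\one_\Pi$ and $b_\Pi=1$ on $m+[-2,2]^4$. Put $f_\Pi=f[b_\Pi]$ and $g_\Pi=g[b_\Pi]$, with waves $u_\Pi$ and $v_\Pi$. Lemma \ref{wp} gives
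\begin{equation}\label{L3}
\|f_\Pi\|_3^3\lesssim A_1^{-1/2}\mu_f(\Pi),\qquad\|g_\Pi\|_3^3\lesssim A_2^{-1/2}\mu_g(\Pi).
\end{equation}

For $i\in\mathcal G$, let $\mathcal P_i^\pm$ be the set of planks of $\mathcal G$ that contain a tangent line of sign $\pm$ to the $i$th patch. Let $\mathcal P^\pm_{\mathcal G}=\bigcup_{i\in\mathcal G}\mathcal P_i^\pm$. By Lemma \ref{geom}(1), we have $\#\mathcal P_i^\pm\lessapprox1/w$, and
\begin{equation}\label{strip}
|\xi_2-\beta\xi_1-\gamma|\lessapprox\nu\qquad\text{on every plank of }\mathcal P^\pm_{\mathcal G}.
\end{equation}

Cover the $i$th square by the squares $\Box$ of a grid of side $w_i$, and put $N^+_{i,\Box}=N_i^+\cap\pi^{-1}(3\Box)$. Consider the tangent lines of one sign that pass within $M^2\delta$ of a grid cube meeting $N^+_{i,\Box}$. By Lemma \ref{geom}(1), they form a set of diameter at most $\lambda$ if $C_2$ is large. So there are planks $\Pi\in\mathcal P_i^+$ and $\Pi'\in\mathcal P_i^-$, depending on $(i,\Box)$, whose cutoffs equal $1$ on all these lines of the respective signs. Lemmas \ref{trans} and \ref{count} give
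\[
\sum_\Box\int_{N^+_{i,\Box}}\big(|u-u_\Pi|^2+|v-v_{\Pi'}|^2\big)\lesssim M^{-4}.
\]
Hence $\sum_\Box\int_{N^+_{i,\Box}}|uv-u_\Pi v_{\Pi'}|\lesssim M^{-2}$. Removing a set of measure $O(\delta/K)$ from $X$, we obtain a set $X'$ such that
\begin{equation}\label{approx}
|u_\Pi v_{\Pi'}|\ge(2\delta)^{-1}\qquad\text{on }X'\cap N^+_{i,\Box},\ \text{for all }(i,\Box).
\end{equation}

\subsection{Orthogonality of the planks}

\begin{lem}\label{orth}
If $B$ is large, then $\sum_{\mathcal G}\sum_{\Pi\in\mathcal P^+_{\mathcal G}}\mu_f(\Pi)\lesssim1$. The same holds for $\mu_g$ and $\mathcal P^-_{\mathcal G}$.
\end{lem}

\begin{proof}
Only lines with $\xi\in U_+$ matter. Let $\Sigma_i$ be the union of the planks in $\mathcal P_i^+$. Let $\Sigma_{\mathcal G}$ and $\Sigma_{\mathcal I}$ be the unions of the $\Sigma_i$ over a group $\mathcal G$ and over a window $\mathcal I$. By bounded overlap, it suffices to bound $\sum_{\mathcal G}\mu_f(\Sigma_{\mathcal G})$.

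\emph{Different groups in one window.} Let $i\in\mathcal G$ and $k\in\mathcal G'$, where $\nu\ge\nu'$ and so $w\le w'$. Put $\Lambda=M^{B/5}$. We claim that
\begin{equation}\label{overlap}
\mu_f(\Sigma_i\cap\Sigma_k)\lessapprox\Lambda^{-1}.
\end{equation}

Suppose first that $|(\beta,\gamma)-(\beta',\gamma')|\ge\Lambda\nu$. If the two sets meet, then \eqref{strip} forces $|\beta-\beta'|\gtrsim\Lambda\nu$. For $\Pi\in\mathcal P_i^+$ and $\Pi'\in\mathcal P_k^+$, the $\xi$-projection of $\Pi\cap\Pi'$ lies in two strips of width $\lessapprox\delta$ with slopes $\beta$ and $\beta'$. Its area is thus $\lessapprox\delta^2/(\Lambda\nu)$, and $\mu_f(\Pi\cap\Pi')\lessapprox w/\Lambda$. Since $w\le w'$, Lemma \ref{geom}(1) shows that each $\Pi$ meets $\lessapprox1$ planks $\Pi'$. There are $\lessapprox1/w$ planks $\Pi$, so \eqref{overlap} follows.

Otherwise $|\beta-\beta'|\le\Lambda\nu$, and \eqref{hyp} forces $w'/w=\nu/\nu'\ge\Lambda^2$. Fix $\Pi'\in\mathcal P_k^+$. The functions $a_2-\beta'a_1$ and $\xi_2-\beta'\xi_1$ vary by $\lessapprox\delta$ on $\Pi'$, and by $\lessapprox\delta+\Lambda\nu w\lessapprox\Lambda\delta$ on any $\Pi\in\mathcal P_i^+$. So the tangent lines to the $i$th patch in all the planks $\Pi$ that meet $\Pi'$ stay within $\lessapprox\Lambda\delta$ of a single plane for $|t|\le M$. By Lemma \ref{geom}(2), their positions at time $t_i$ lie in an interval of length $\lessapprox\Lambda w$. By Lemma \ref{geom}(1), there are therefore $\lessapprox\Lambda$ such planks $\Pi$. Each has $\mu_f(\Pi)\lessapprox w$, and there are $\lessapprox1/w'$ planks $\Pi'$. The total is $\lessapprox\Lambda w/w'\le\Lambda^{-1}$, which proves \eqref{overlap}.

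There are at most $M^2$ pairs $(i,k)$. So for large $B$,
\[
\sum_{\mathcal G}\mu_f(\Sigma_{\mathcal G})\le\mathcal E+1,\qquad\mathcal E:=\sum_{\mathcal I}\mu_f(\Sigma_{\mathcal I}).
\]

\emph{Different windows.} Form $f[\one_{\Sigma_{\mathcal I}}]$ with the time origin of $\mathcal I$, translate back, and call the result $F_{\mathcal I}$. Then
\[
\|F_{\mathcal I}\|_2^2\le\mu_f(\Sigma_{\mathcal I})=\langle F_{\mathcal I},f\rangle .
\]
Write $F_{\mathcal I}=\sum_{i\in\mathcal I}F_i$ by dividing $\Sigma_{\mathcal I}$ into disjoint subsets of the $\Sigma_i$. We claim that if $i$ and $k$ lie in different windows and $T=|t_i-t_k|$, then
\begin{equation}\label{far}
|\langle F_i,F_k\rangle|\lessapprox T^{-1/2}+M^{-n}.
\end{equation}
Since $T\ge M^B$, this gives $\|\sum F_{\mathcal I}\|_2^2\le\mathcal E+1$ for large $B$. Then $\mathcal E=\langle\sum F_{\mathcal I},f\rangle\le(\mathcal E+1)^{1/2}$, so $\mathcal E\le2$ and the lemma follows.

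To prove \eqref{far}, let $(s_i,t_i)$ be the center of the $i$th square. Using a smooth cutoff, extend $h_i(\cdot,t_i)$ from $|x_1-s_i|\le5r$ to a function $H_i$ on $\R$ that equals its tangent line at $s_i$ for $|x_1-s_i|\ge10r$. Then $|H_i'-\beta_i|\lesssim r\sigma_i$, $|H_i'|\le1/2$ and $|H_i''|+|H_i'''|\lessapprox1$. A line of $\Sigma_i$ differs from a tangent line by $\lessapprox1$ in the norm \eqref{norm}, and $r\sigma_iw_i\le\delta$. So Lemma \ref{wp}(4) shows that, at time $t_i$, the wave of $F_i$ has $L^2$ norm $O(M^{-n})$ outside a set
\[
\Gamma_i=\{x:|x_1-s_i|\le M^C,\ |x_2-H_i(x_1)|\le M^C\delta\}.
\]
It remains to bound the propagator from $L^2(\Gamma_i)$ to $L^2(\Gamma_k)$. Up to unimodular factors in $x$ and in $y$, its kernel is $(\delta^2T)^{-1}e(\pm x\cdot y/(\delta^2T))$. Fix $x_2-H_k(x_1)=\alpha$ and $y_2-H_i(y_1)=\alpha'$. We obtain an operator on intervals of length $\lessapprox1$, with kernel $e(\pm\phi/(\delta^2T))$, where
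\[
\phi(x_1,y_1)=x_1y_1+(H_k(x_1)+\alpha)(H_i(y_1)+\alpha').
\]
The first $y_1$-derivative of $\phi(x_1,y_1)-\phi(\tilde x_1,y_1)$ has size at least $|x_1-\tilde x_1|/2$, and the next two are $\lessapprox|x_1-\tilde x_1|$. Insert a smooth cutoff in $y_1$ and compose the operator with its adjoint. Two integrations by parts bound the resulting kernel by $M^C\langle(x_1-\tilde x_1)/(\delta^2T)\rangle^{-2}$. So the operator has norm $\lessapprox\delta T^{1/2}$. Integrating in $\alpha$ and $\alpha'$, we see that the propagator has norm $\lessapprox(\delta^2T)^{-1}\cdot\delta T^{1/2}\cdot\delta=T^{-1/2}$.
\end{proof}

\subsection{The estimate on a plank}
The point of the next lemma is that its loss does not depend on the ratio of the sides of the rectangle.

\begin{lem}\label{avg}
Let $\Lambda\ge2$ and $L>0$. Let $F$ be supported in a rectangle $I_1\times I_2$ with $|I_1|\le\Lambda L$ and $|I_2|\le\Lambda\delta$. Put
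\[
V(x,t)=\frac1L\int_{-L}^L|u_F(x_1+s,x_2,t)|^2\,ds .
\]
Then $\int_{|t|\le\Lambda}V^{3/2}\lesssim_\epsilon\Lambda^\epsilon\|F\|_3^3$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
Dilating space and time by $\Lambda$ replaces $(\delta,L)$ by $(\Lambda^{-1/2}\delta,\Lambda^{-1}L)$ and preserves the integral. So, after replacing $\Lambda$ by $\Lambda^2$, we may integrate over $|t|\le1$ only.

Interpolate Theorem A with the bound $\|EF\|_{L^2(|t|\le R)}\lesssim R^{1/2}\|F\|_2$, and rescale. This gives
\begin{equation}\label{lin}
\|u_{\tilde F}\|_{L^3(|t|\le1)}\lesssim_\epsilon\Lambda^\epsilon\|\tilde F\|_3\qquad\text{if $\tilde F$ is supported in a ball of radius }O(\Lambda\delta).
\end{equation}
By the Marcinkiewicz--Zygmund theorem, \eqref{lin} also holds for functions with values in a Hilbert space. If $L\le\delta$, the lemma follows from \eqref{lin} and Minkowski's inequality. So assume that $\vartheta:=\delta/L<1$.

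We now use one-dimensional wave packets $\varphi_{a,\xi}$, with $(a,\xi)\in\R^2$ and $d\ell=\delta^{-2}da\,d\xi$. Let $F_{a,\xi}(\eta_2)=\langle F(\cdot,\eta_2),\varphi_{a,\xi}\rangle$, and let $U_{a,\xi}(x_2,t)$ be its one-dimensional wave. For fixed $(x_2,t)$, the numbers $U_{a,\xi}(x_2,t)$ are the wave packet coefficients of $u_F$ in the first variable. So by Lemma \ref{wp}(4), $V$ is bounded by a rapidly convergent combination of $x_1$-translates of
\[
\tilde V(x,t)=\frac1L\int_{|x_1-a-t\xi|\le L}|U_{a,\xi}(x_2,t)|^2\,d\ell .
\]
It suffices to estimate $\tilde V$. Define a function $\tilde F$ with values in $L^2(d\ell)$ by
\[
\tilde F(\eta)(a,\xi)=\varphi_{\vartheta a,\vartheta\xi}(\eta_1)\,F_{a,\xi}(\eta_2).
\]
It is supported in an $O(\delta)$-neighborhood of $\vartheta I_1\times I_2$, so \eqref{lin} applies to it. At $(\vartheta x_1,t)$, the wave of $\varphi_{\vartheta a,\vartheta\xi}$ has modulus $\gtrsim\delta^{-1/2}$ whenever $|x_1-a-t\xi|\le L$ and $|t|\le1$. Hence
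\[
\tilde V(x,t)\lesssim\vartheta\,\|u_{\tilde F}(\vartheta x_1,x_2,t)\|^2_{L^2(d\ell)},\qquad\int_{|t|\le1}\tilde V^{3/2}\lesssim\vartheta^{1/2}\|u_{\tilde F}\|^3_{L^3(|t|\le1)} .
\]
On the other hand, Plancherel's theorem in $a$ gives
\begin{align*}
\|\tilde F(\eta)\|^2_{L^2(d\ell)}&=\iint\delta^{-2}\varphi_0\Big(\frac{\eta_1-\vartheta\xi}\delta\Big)^2\varphi_0\Big(\frac{\eta'-\xi}\delta\Big)^2|F(\eta',\eta_2)|^2\,d\eta'\,d\xi\\
&=\vartheta^{-1}\big(\mathsf k*|F(\cdot,\eta_2)|^2\big)(\eta_1/\vartheta),
\end{align*}
where $\mathsf k$ is a probability density. Thus $\|\tilde F\|_3^3\le\vartheta^{-1/2}\|F\|_3^3$, and the powers of $\vartheta$ cancel.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Fix a group $\mathcal G$. By a rotation and a Galilean transformation, pass to the coordinates
\[
y_1=\frac{x_1+\beta x_2}{\sqrt{1+\beta^2}},\qquad y_2=\frac{x_2-\beta x_1-\gamma t}{\sqrt{1+\beta^2}},
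\]
with corresponding frequencies $(\zeta_1,\zeta_2)$. For $\Pi\in\mathcal P_{\mathcal G}^+$, the function $f_\Pi$ is now supported in a rectangle $I_1\times I_2$ with $|I_1|\lessapprox w$ and $|I_2|\lessapprox\delta$. On its support $\zeta_1$ is close to $1$, and $|\zeta_2|\lessapprox\nu$ by \eqref{strip}. The same holds for $g_{\Pi'}$ with $\Pi'\in\mathcal P_{\mathcal G}^-$, with $\zeta_1$ close to $-1$.

Let $L=M^{-C_3}w$, and tile space by boxes of dimensions $L\times L\delta\times L$ in $(y_1,y_2,t)$. Suppose that a tile meets $N_i$ at a point above $\Box$, where $i\in\mathcal G$. Its diameter is $O(L)$, and $x_2-h_i$ varies on it by $\lessapprox L\nu=M^{-C_3}\delta$. So the tile lies in $N^+_{i,\Box}$ if $C_3$ is large. To each such tile assign one such $(i,\Box)$, and with it the pair $(\Pi,\Pi')$ in \eqref{approx}.

Fix $y_2$. On the support of $f_\Pi$, the quantity $\delta^{-2}\zeta_2^2$ varies by $\lessapprox\nu/\delta=1/w$. So if $C_3$ is large, the Fourier transform of $u_\Pi$ in $(y_1,t)$ is supported within $1/L$ of a graph with slope close to $-1$. The same holds for $v_{\Pi'}$, with slope close to $1$. We apply the classical planar $L^2$ argument. Multiply both functions by a Schwartz function adapted to an $L$-square, with Fourier support in $B(0,1/L)$. One of the resulting Fourier supports meets any translate of the reflection of the other in area $O(L^{-2})$. By Plancherel and Cauchy--Schwarz, the average of $|u_\Pi v_{\Pi'}|^2$ over the square is $\lesssim V_\Pi V'_{\Pi'}$ at each point of the square. Here $V_\Pi$ and $V'_{\Pi'}$ are the convolutions of $|u_\Pi|^2$ and $|v_{\Pi'}|^2$ in $(y_1,t)$ with $L^{-2}\langle(y_1,t)/L\rangle^{-10}$.

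Apply H\"older's inequality on the square, integrate in $y_2$, and sum over the disjoint tiles. By \eqref{approx},
\begin{align*}
\delta^{-3/2}\Big|X'\cap\bigcup_{i\in\mathcal G}N_i\Big|&\lesssim\sum_{\text{tiles}}\int_{\text{tile}}(V_\Pi V'_{\Pi'})^{3/4}\\
&\le\Big(\sum_{\Pi\in\mathcal P_{\mathcal G}^+}\int_{|t|\le M}V_\Pi^{3/2}\Big)^{1/2}\Big(\sum_{\Pi'\in\mathcal P_{\mathcal G}^-}\int_{|t|\le M}(V'_{\Pi'})^{3/2}\Big)^{1/2}.
\end{align*}
By Minkowski's inequality and Lemma \ref{avg}, with $\Lambda=2^kM^C$ for the part of the convolution where $|t|\sim2^kL$, we have
\[
\int_{|t|\le M}V_\Pi^{3/2}\lesssim M^{\epsilon'}\|f_\Pi\|_3^3 ,
\]
and similarly for $V'_{\Pi'}$. Now sum over the groups, using Cauchy--Schwarz, \eqref{L3} and Lemma \ref{orth}. The result is
\[
\Big|X'\cap\bigcup_iN_i\Big|\lesssim M^{\epsilon'}\delta^{3/2}(A_1A_2)^{-1/4}=M^{\epsilon'}\delta K^{-1/2}.\qedhere
\]
\end{proof}

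Since $M\le K^{O_\epsilon(1)}$, we can choose $\epsilon'$ so that $M^{\epsilon'}\le K^{\epsilon/2}$. Summing \eqref{goal} over the $O_\epsilon(K^{\epsilon/2})$ families proves Proposition \ref{level}(c).

\section{Proof of Theorem \ref{main}: the remaining case}

The conditions \eqref{conj} are necessary by \cite{TVV}. It remains to show that \eqref{bil} fails for $q=3$, and it suffices to take $p=\infty$. Besicovitch sets were used for the endpoint of the linear problem by Beckner, Carbery, Semmes and Soria \cite{BCSS}. In the bilinear problem, we let the two functions share one planar Besicovitch set, in the variable transverse to their separation.

Let $E^1$ be the one-dimensional extension operator, and let $R$ be a large square integer. Fix $\chi\in C_c^\infty(-\frac14,\frac14)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put
\[
g_\pm(\xi_1)=\chi(\xi_1\mp\tfrac12)\,e\big(-\tfrac12R(\xi_1\mp\tfrac12)^2\big).
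\]
By stationary phase, $|E^1g_\pm(x_1,t)|\sim R^{-1/2}$ for $|x_1|,|t|\le cR$.

Divide $[0,1]$ into intervals $I$ of length $R^{-1/2}$, with centers $\xi_I$. Let $\eta>0$. By Besicovitch's construction, for large $R$ there are numbers $a_I$ such that the tubes
\[
T_I=\{(x_2,t):|x_2-a_I-t\xi_I|\le cR^{1/2},\ |t|\le cR\}
\]
have a union of area at most $\eta R^2$. Let $h(\xi_2)=\sum_I\pm\one_I(\xi_2)e(-a_I\xi_2)$. The extension of the term indexed by $I$ has modulus $\gtrsim R^{-1/2}$ on $T_I$, and $\sum_I|T_I|\sim R^2$. By Khintchine's and H\"older's inequalities, some choice of signs gives
\[
\int_{|t|\le cR}|E^1h|^3\gtrsim R^{-3/2}\int\Big(\sum_I\one_{T_I}\Big)^{3/2}\gtrsim\eta^{-1/2}R^{1/2}.
\]
The functions $f=g_+\otimes h$ and $g=g_-\otimes h$ are separated and bounded by $1$. But
\[
\int_{\R^3}|Ef\,Eg|^{3/2}\gtrsim R\cdot R^{-3/2}\int_{|t|\le cR}|E^1h|^3\gtrsim\eta^{-1/2}.
\]
Letting $\eta\to0$ completes the proof of Theorem \ref{main}.

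\end{document}
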